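\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\diff}{\mathtt{diff}}
\newcommand{\Const}{\mathtt{Const}}
\newcommand{\Fill}{\mathtt{Fill}}
\newcommand{\map}{\mathtt{map}}
\newcommand{\ARRAY}{\mathtt{ARRAY}}
\newcommand{\INDEX}{\mathtt{INDEX}}
\newcommand{\ELEM}{\mathtt{ELEM}}
\newcommand{\CARD}{\mathcal{CARD}}
\newcommand{\CARDC}{\mathcal{CARDC}}
\newcommand{\CARDF}{\mathcal{CARDF}}
\newcommand{\CARDM}{\mathcal{CARDM}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\step}[1]{\medskip\noindent\framebox{\textbf{Step #1.}}\ }

\begin{document}
\title{General Interpolation for Contiguous Arrays by a Polynomial Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{General Interpolation by a Polynomial Reduction}
\institute{}
\maketitle

\begin{abstract}
The verification of array programs calls for quantifier-free interpolants, also
in the presence of uninterpreted functions. Ghilardi, Gianola, Kapur and Naso
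proved model-theoretically that such interpolants exist for contiguous arrays
with maxdiff and constant arrays. Their polynomial reduction to the index
theory, however, covers neither constant arrays nor uninterpreted functions. We
give a polynomial reduction that covers both. It is correct over \emph{every}
theory of ordered indexes and of elements, finite domains included, and over
discrete indexes it supports arrays initialized with an arbitrary value. As a
consequence, the array theory has general quantifier-free interpolation exactly
when the underlying theory has it. The method also gives general interpolation
for pointwise operations over element theories with quantifier elimination. We
show that interpolation fails when pointwise operations and arbitrary
initialization are allowed together.
\end{abstract}

\section{Introduction}

An interpolant of two contradictory formulae $A,B$ is a consequence of $A$ that
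contradicts $B$ and is written in their common vocabulary~\cite{Craig}.
Following McMillan~\cite{McM}, model checkers use interpolants of infeasible
execution traces as candidate invariants. These candidates are handed back to an
SMT solver, so they should be quantifier-free. Traces often contain
uninterpreted functions and predicates, and the existence of quantifier-free
interpolants in their presence is called \emph{general} interpolation.

McCarthy's arrays lack quantifier-free interpolants~\cite{KMZ}. They acquire
them once a function $\diff$ witnesses the difference of two
arrays~\cite{BGR12}, and keep them if $\diff$ must return the greatest
witness~\cite{GGK}. Ghilardi, Gianola, Kapur and Naso~\cite{GGKN} added a length
function and required an array $a$ to be defined exactly on $[0,|a|]$. They
obtained a theory $\CARD(T_I)$ of \emph{contiguous arrays} and its extension
$\CARDC(T_I)$ by constant arrays holding one fixed default value. For a
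universal, stably infinite, strongly amalgamable index theory $T_I$ and
uninterpreted elements, they proved two theorems. First, $\CARDC(T_I)$ has
general interpolation. Second, interpolation in $\CARD(T_I)$, without
uninterpreted functions, reduces to one instance of polynomial size of general
interpolation in $T_I$.

The first theorem comes with no complexity bound, and the second concerns a
smaller language. A polynomial reduction for constant arrays, even without
uninterpreted functions, is left open in the last section of~\cite{GGKN}, and we
know of no later solution. Moreover, the model constructions of~\cite{GGKN} add
new indexes and new elements, which is impossible for bit-vectors.

In this paper we prove one theorem that strengthens both results and answers the
open question. We then extend the method to pointwise operations on arrays.

\subsection{Plan of the paper}

Sections~\ref{sec:prelim} and~\ref{sec:arrays} define $\CARD(T)$ and $\CARDC(T)$
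over an arbitrary \emph{base theory} $T$ of indexes and elements. For discrete
indexes they also define $\CARDF(T)$, where an array can be filled with any
value. Our results are the following.
\begin{enumerate}
\item[(i)] General interpolation in $\CARDC(T)$ and $\CARDF(T)$ reduces in
polynomial time to a single instance of general interpolation in $T$
(Theorem~\ref{thm:main}). The theory $T$ need not be universal or stably
infinite, and it may interpret the elements and relate them to the indexes.
\item[(ii)] These array theories have general interpolation \emph{if and only
if} $T$ has it (Corollary~\ref{cor:iff}).
\item[(iii)] For discrete indexes and elements with quantifier elimination,
general interpolation survives the addition of all definable pointwise
operations to $\CARDC(T)$ (Theorem~\ref{thm:map}); here our reduction is not
polynomial. Adding these operations to $\CARDF(T)$ can destroy even plain
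interpolation (Proposition~\ref{prop:fail}).
\end{enumerate}
The algorithm is in Section~\ref{sec:algo} and its correctness proof is in
Section~\ref{sec:rows}. Section~\ref{sec:map} treats pointwise operations. Two
proofs on which nothing else depends are in the appendix.

The algorithm adds valid instances of array properties to $A$ and to $B$
separately, and then treats all array operations as uninterpreted. We must turn
a model of the resulting formulae into a model with real arrays. Two ideas are
involved. First, an array counts as common when \emph{its value in the model} is
named on both sides. Congruence then accounts for equalities between the two
sides, and the guessing step contemplated in~\cite{GGKN} is not needed. Second,
since uninterpreted symbols can be applied to arrays, distinct values must
become distinct arrays, although no index or element can be added. We separate
them greedily, from the highest position downwards. Two values left unseparated
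turn out to arise from one array by the same short sequence of writes, so they
were already equal.

\subsubsection*{Related work.}
Our closest source is~\cite{GGKN}. We take from it the array axioms, the
translation of array atoms into universal conditions, and the outline of the
algorithm. Interpolation by separate instantiation is due to
Sofronie-Stokkermans~\cite{SS} and to Totla and Wies~\cite{TW}. Iterated $\diff$
terms come from~\cite{TW,GGK}. Expressing a local array by writes over a common
one is used in~\cite{BGR12,GGKN}, and the graphs of Section~\ref{sec:rows} are a
form of the weak equivalence graphs of~\cite{CH}. The closest work to~(iii) is
by Raya and Ringeissen~\cite{RR}; we compare with it in Section~\ref{sec:concl}.

\section{Formal Preliminaries}\label{sec:prelim}

We work in many-sorted first-order logic with equality. The size of a formula
counts repeated subterms once. We use $\max$ and if-then-else as abbreviations
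for Boolean case distinctions, and write $\#S$ for the cardinality of $S$.

\paragraph{Interpolation properties.}
Sorts and symbols outside the signature of a theory $T$ are \emph{free}.
Satisfiability and entailment modulo $T$ refer to all expansions of models of
$T$ to the free sorts and symbols. We treat variables as free constants, so that
quantifier-free formulae are ground.

\begin{definition}
Let $A,B$ be ground formulae with $A\wedge B$ unsatisfiable modulo $T$. A
\emph{$T$-interpolant} of $(A,B)$ is a ground formula $\theta$ such that
$A\vdash_T\theta$, $B\vdash_T\neg\theta$, and every free constant, function or
predicate symbol of $\theta$ occurs in both $A$ and $B$. The theory $T$ has
\emph{general interpolation} if every such pair has a $T$-interpolant. It has
\emph{plain interpolation} if this holds when all free symbols are constants.
\end{definition}

\paragraph{Strong amalgamation.}
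A universal theory is \emph{strongly amalgamable} if any two models with a
common submodel embed into a third model so that the embeddings agree on the
submodel and their images meet only in its image. We use the next result only
for examples and to restate our conclusions.

\begin{theorem}[\cite{BGR14}]\label{thm:bgr}
A universal theory has general interpolation iff it is strongly amalgamable.
\end{theorem}

\paragraph{Base theories.}
The following notion replaces the index theories of~\cite{GGKN}.

\begin{definition}
A \emph{base theory} is a theory $T$ with sorts $\INDEX$ and $\ELEM$ (possibly
equal, possibly among others), a total order $\le$ and a constant $0$ on
$\INDEX$, and constants $\bot,el$ of sort $\ELEM$ with $T\vdash\bot\ne el$. It
is \emph{discrete} if it has a unary term $pr$ such that, in every model and for
every $i>0$, $pr(i)$ is the greatest index below $i$.
\end{definition}

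The setting of~\cite{GGKN} is the case where $T$ is $T_I$ together with a
separate sort $\ELEM$ subject only to $\bot\ne el$. More generally, the union of
two universal, strongly amalgamable theories on different sorts has general
interpolation, since one can amalgamate sort by sort. Examples of such theories
are total orders, integer difference logic, and linear integer or real
arithmetic with division by constants~\cite{BGR14,GGKN}. So is the theory of a
finite structure whose elements are all named by ground terms, such as
bit-vectors of a fixed width.

\section{Arrays with MaxDiff over a Base Theory}\label{sec:arrays}

The theory $\CARD(T)$ extends $T$ by a new sort $\ARRAY$ and by operations $rd$,
$wr$, $|\cdot|$ and $\diff$. We write $a[h]$ for $rd(a,h)$. The axioms, taken
from~\cite{GGKN}, are the universal closures of
\begin{gather*}
|a|\ge 0,\qquad a[h]\ne\bot\leftrightarrow 0\le h\le|a|,\\
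|wr(a,i,e)|=|a|,\qquad wr(a,i,\bot)=a,\qquad h\ne i\to wr(a,i,e)[h]=a[h],\\
e\ne\bot\wedge 0\le i\le|a|\to wr(a,i,e)[i]=e,\qquad \diff(a,a)=0,\\
a\ne b\to a[\diff(a,b)]\ne b[\diff(a,b)],\qquad h>\diff(a,b)\to a[h]=b[h].
\end{gather*}
The theory $\CARDC(T)$ adds an operation $\Const$ with
\[
|\Const(i)|=\max(i,0),\qquad 0\le h\le\max(i,0)\to\Const(i)[h]=el.
\]
Let $e^\circ$ stand for $e$ if $e\ne\bot$ and for $el$ otherwise. For discrete
$T$, the theory $\CARDF(T)$ adds to $\CARD(T)$ an operation $\Fill$ with
\[
|\Fill(i,e)|=\max(i,0),\qquad 0\le h\le\max(i,0)\to\Fill(i,e)[h]=e^\circ.
\]
In this theory $\Const(i)$ abbreviates $\Fill(i,el)$. Below, $T^+$ is one of the
three array theories.

Let $\cM$ be a model of $T$. A \emph{standard array of length} $\ell\ge0$ is a
function from indexes to elements that differs from $\bot$ exactly on $[0,\ell]$
and takes a single value at all but finitely many points of $[0,\ell]$. For
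$\CARD(T)$ and $\CARDC(T)$ we require this value to be $el$.

\begin{lemma}\label{lem:std}
The standard arrays expand $\cM$ to a model $\hat\cM$ of $T^+$.
\end{lemma}

\begin{proof}
Reading is function application. Writing is pointwise update, with no effect if
the index is out of bounds or the value is $\bot$. Standard arrays are closed
under the operations of $T^+$, so it remains to see that two distinct ones have
a greatest point of difference. If their lengths differ, it is the greater
length. If both have length $\ell$, they differ on a finite set or, only for
$\CARDF(T)$, on a cofinite subset of $[0,\ell]$. In the latter case the first of
$\ell,pr(\ell),pr^2(\ell),\dots$ that lies in the subset is its maximum.\qed
\end{proof}

We call the atoms in the first column below \emph{array definitions}. Each has a
\emph{side condition} and a \emph{cell condition} at an index $h$.
\begin{center}\small
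\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
definition & side condition & cell condition at $h$\\\hline
$i=|a|$ & $i=|a|$ & true\\\hline
$e=a[i]$ & $0\le i\le|a|\ \vee\ e=\bot$ & $h=i\to a[h]=e$\\\hline
$a=wr(b,i,e)$ & $|a|=|b|$ & if $h=i\wedge e\ne\bot$ then $a[h]=e$\\
 & & else $a[h]=b[h]$\\\hline
$i=\diff(a,b)$ & if $|a|=|b|$ then $0\le i\le|a|$
 & $(|a|=|b|\wedge h>i\to a[h]=b[h])\ \wedge$\\
 & else $i=\max(|a|,|b|)$ & $(|a|=|b|\wedge h=i>0\to a[h]\ne b[h])$\\\hline
$a=\Const(i)$ & $|a|=\max(i,0)$ & $a[h]=el$\\\hline
$a=\Fill(i,e)$ & $|a|=\max(i,0)$ & $a[h]=e^\circ$
\end{tabular}
\end{center}
The axioms imply that an array is determined by its length and its cells within
bounds. This gives the following variant of the translations in~\cite{GGKN}.

\begin{lemma}\label{lem:table}
Modulo $T^+$, an array definition holds iff its side condition holds and its
cell condition holds at every $h\in[0,|a|]$.
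\end{lemma}

For array terms $a,t$ we define terms $t_k$ and $d_k=d_k(a,t)$ by
\begin{equation}\label{eq:iter}
t_0:=t,\qquad d_k:=\diff(a,t_{k-1}),\qquad t_k:=wr(t_{k-1},d_k,a[d_k]).
\end{equation}

\begin{lemma}\label{lem:iter}
Let $N\ge1$. Modulo $T^+$, the equality $|a|=|t|$ implies
\begin{align}
a\ne t_{k-1}&\to 0\le d_k\le|a|\wedge a[d_k]\ne t[d_k]
 \qquad(1\le k\le N),\label{eq:l1}\\
a\ne t_{k-1}&\to a\ne t_{k-2}\wedge d_k<d_{k-1}
 \qquad(2\le k\le N),\label{eq:l2}\\
a[h]\ne t[h]&\to\bigvee_{k=1}^N(a\ne t_{k-1}\wedge h=d_k)
 \ \vee\ (a\ne t_{N-1}\wedge h<d_N).\label{eq:l3}
\end{align}
\end{lemma}

\begin{proof}
If $a=t_{k-1}$, then $a=t_k$. If $a\ne t_{k-1}$, induction on $k$ shows that
$d_1>\dots>d_k$ are the $k$ greatest points where $a$ and $t$ differ, and that
$t_k$ agrees with $a$ from $d_k$ upwards and with $t$ below $d_k$. The three
formulae follow.\qed
\end{proof}

\section{The Interpolation Algorithm}\label{sec:algo}

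The input is a pair $A,B$ of ground formulae over the signature of $T^+$ and
free symbols. We call $A$ and $B$ the \emph{sides}. The letter $X$ denotes
either side, and $Y$ denotes the other one.

\subsection{The Algorithm}

\step{1} Flatten $X$, by naming each of its terms that is not a free constant
with a fresh constant used in $X$ only. This gives a formula $X_1\wedge X_2$.
Here $X_1$ is a set of array definitions between free constants. The formula
$X_2$ is a conjunction of equations $y=f(\underline x)$, with $f$ a free symbol
or a symbol of $T$, and of a Boolean combination of atoms whose arguments are
free constants.

Unless $T^+$ is $\CARD(T)$, add to $X_1$ the definitions $l_a=|a|$ and
$z_a=\Const(l_a)$ for each array constant $a$ present in $X$ after flattening.
The constants $l_a,z_a$ are again fresh and used in $X$ only. Let $N$ be the
total number of free constants of sort $\INDEX$ or $\ARRAY$ on the two sides.

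\step{2} Let $\Pi_X$ contain all pairs $(a,b)$ of array constants of $X$. For
$\CARDF(T)$, let it also contain the pairs
\begin{equation}\label{eq:comp}
\bigl(a,\ \Fill(|a|,\,a[pr^j(|a|)])\bigr)\qquad(0\le j<N)
\end{equation}
for each array constant $a$ of $X$. Let $H_X$ consist of the index constants of
$X$, the terms $d_k(a,t)$ for $(a,t)\in\Pi_X$ and $1\le k\le N$, and, for
$\CARDF(T)$, the terms $pr^j(|a|)$ occurring in~\eqref{eq:comp}.

\step{3} Let $X^\sharp$ be the conjunction of $X_1\wedge X_2$ with the following
formulae, in which $h$ ranges over $H_X$:
\begin{itemize}
\item $|a|\ge0$ and $0\le h\le|a|\to a[h]\ne\bot$, for each array constant $a$
of $X$;
\item the side condition of each definition in $X_1$, and its cell condition at
$h$ under the premise $0\le h\le|a|$;
\item the same conditions for each compound term $t$ that is the second
component of a pair in $\Pi_X$, with $t$ itself in the role of the defined array;
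\item \eqref{eq:l1}--\eqref{eq:l3} under the premise $|a|=|t|$, for each
$(a,t)\in\Pi_X$.
\end{itemize}

\step{4} Regard $\ARRAY$ as a free sort and all array operations as free
symbols. Return a $T$-interpolant of $(A^\sharp,B^\sharp)$.

\begin{example}\label{ex:one}
In~\cite{GGKN}, the pair
\[
|a|=0\wedge a[0]=e\wedge Q(a),\qquad |b|=0\wedge b[0]=e\wedge\neg Q(b),
\]
with $Q$ free, shows that $\CARD(T_I)$ lacks general interpolation. In
$\CARDC(T)$, the instances for $(a,z_a)$ imply $a=\Const(0)$ if $e=el$, and
$a=wr(\Const(0),0,e)$ otherwise. The same holds for $b$. So Step~4 can return
\[
\bigl(e=el\to Q(\Const(0))\bigr)\wedge\bigl(e\ne el\to Q(wr(\Const(0),0,e))\bigr).
\]
\end{example}

\begin{example}
Suppose that $T$ has exactly three elements $\bot,el,el'$, and consider
\[
|a_1|=|a_2|=0\wedge a_1\ne a_2\wedge Q(a_1)\wedge Q(a_2),\qquad
|b|=0\wedge\neg Q(b).
\]
With a fourth element the pair would be satisfiable. The instances force each of
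$a_1,a_2,b$ to be $\Const(0)$ or $wr(\Const(0),0,el')$. Hence Step~4 can return
$Q(\Const(0))\wedge Q(wr(\Const(0),0,el'))$.
\end{example}

\begin{theorem}\label{thm:main}
Let $T$ be a base theory and let $T^+$ be $\CARDC(T)$ or, if $T$ is discrete,
$\CARDF(T)$. Let $A,B$ be ground formulae of total size $n$ with arbitrary free
symbols. Then:
\begin{enumerate}
\item[(i)] $A^\sharp,B^\sharp$ have size $O(n^6)$ and are computed in polynomial
time;
\item[(ii)] $A\wedge B$ is $T^+$-satisfiable iff $A^\sharp\wedge B^\sharp$ is
$T$-satisfiable;
\item[(iii)] every $T$-interpolant of $(A^\sharp,B^\sharp)$ is a
$T^+$-interpolant of $(A,B)$.
\end{enumerate}
The same holds for $T^+=\CARD(T)$, provided that no free symbol has an argument
of sort $\ARRAY$.
\end{theorem}

The proof occupies the next section. By Example~\ref{ex:one}, the proviso for
$\CARD(T)$ cannot be dropped.

\begin{corollary}\label{cor:iff}
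Let $T^+$ be $\CARDC(T)$ or $\CARDF(T)$. Then $T^+$ has general interpolation
iff $T$ has it. If $T$ is universal, $T^+$ is strongly amalgamable iff $T$ is.
\end{corollary}

\begin{proof}
General interpolation passes from $T$ to $T^+$ by Theorem~\ref{thm:main}. The
converse is proved in Appendix~\ref{app:conv}. The last statement follows by
Theorem~\ref{thm:bgr}.\qed
\end{proof}

\section{Strong Amalgamation of Rows}\label{sec:rows}

Let $\cM$ be a model of $T$, expanded to the free symbols, that satisfies
$A^\sharp\wedge B^\sharp$. Its arrays are just elements of a free sort. Let
$V_X$ be the set of values of the array constants of $X$, and let $\hat\cM$ be
the model that Lemma~\ref{lem:std} builds over the $T$-reduct of $\cM$.

\begin{proposition}\label{prop:core}
There is a length-preserving map $u\mapsto\hat u$ from $V_A\cup V_B$ to the
arrays of $\hat\cM$ such that $A_1\cup B_1$ holds in $\hat\cM$ when the values
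of the array constants are replaced by their images. For $\CARDC(T)$ and
$\CARDF(T)$ the map is injective. For $\CARD(T)$ it is injective on $V_A$ and on
$V_B$.
\end{proposition}

Side conditions mention arrays only through their lengths, so any
length-preserving map keeps them true. A cell condition, once its tests on
lengths are evaluated, relates only arrays of equal length. By
Lemma~\ref{lem:table}, we can therefore build the map for one length at a time.

\subsection{Rows and difference sets}

Fix the length $\ell\ge0$ of some member of $V_A\cup V_B$, and call the points
of $L:=[0,\ell]$ \emph{positions}. Let $W_X$ be the set of members of $V_X$ of
length $\ell$. If one of $W_A,W_B$ is empty, we let the other side play both
roles; so we assume that both are non-empty. We use the following notation:
\begin{itemize}
\item $W:=W_A\cup W_B$ and $C:=W_A\cap W_B$;
\item $P_X$ is the set of positions that are values of terms in $H_X$, and
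$P:=P_A\cup P_B$;
\item $I\subseteq P$ is the set of positions that are values of index constants
of either side, and $I_X:=I\cap P_X$.
\end{itemize}
The choice of $N$ gives
\begin{equation}\label{eq:N}
\#I+\#W\le N.
\end{equation}

A \emph{row} on a subset of $W$ assigns to each of its members an element other
than $\bot$. Consider the definitions in $X_1$ whose array $a$ has length
$\ell$. Let $R_X(p)$ be the set of rows $r$ on $W_X$ that satisfy their cell
conditions when $h$ is read as $p$, each $b[h]$ is read as $r(b^\cM)$, and all
else is evaluated in $\cM$. For a map defined on a larger set we write
$r\in R_X(p)$ if this holds for its restriction to $W_X$. Let $R(p)$ be the set
of rows on $W$ that lie in both $R_A(p)$ and $R_B(p)$. Put
$\mu_p(u):=rd^\cM(u,p)$. Step~3 gives
\begin{equation}\label{eq:R1}
\mu_p\in R_X(p)\qquad\text{for }p\in P_X.
\end{equation}

A position $p\notin I_X$ differs from the values of all index constants of $X$.
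By inspection of the table, $R_X(p)$ is then defined by equations of two kinds.
The \emph{links} $r(x)=r(y)$ come from the $wr$ definitions and from the
definitions $i=\diff(a,b)$ with $|a|=|b|$ and $i<p$. The \emph{pins} $r(x)=e$
come from $\Const$ and $\Fill$. In $\CARDC(T)$ all pins have the value $el$, and
in $\CARD(T)$ there are none. The set of equations grows with $p$, so
\begin{equation}\label{eq:R2}
R_X(s)\subseteq R_X(p)\qquad\text{for }p\le s\text{ in }L\setminus I_X.
\end{equation}

A \emph{solution} is a family of rows $r_p\in R(p)$, for $p\in L$, all but
finitely many of which are equal to one row. For $\CARD(T)$ and $\CARDC(T)$ that
row must be constantly $el$. A solution defines standard arrays of length $\ell$
by $\hat u(p):=r_p(u)$, and these satisfy the cell conditions. It remains to
find a solution for which $u\mapsto\hat u$ is injective as claimed.

An \emph{$X$-pair} is the value $(u,w)$ of a member of $\Pi_X$ whose components
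both have length $\ell$. Any two members of $W_X$ form an $X$-pair. For an
$X$-pair put
\[
\Delta_X(u,w):=\{p\in P_X\mid\mu_p(u)\ne\mu_p(w)\}.
\]

\begin{lemma}\label{lem:list}
Let $(u,w)$ be an $X$-pair.
\begin{enumerate}
\item[(a)] If $\#\Delta_X(u,w)<N$, then $u$ is obtained from $w$ by applying
$wr^\cM$ at the positions $p\in\Delta_X(u,w)$, in decreasing order, with the
values $\mu_p(u)$. In particular, $u=w$ if $\Delta_X(u,w)$ is empty.
\item[(b)] Suppose that $(u,w)$ is also a $Y$-pair and $p\in\Delta_Y(u,w)$. If
fewer than $N$ members of $\Delta_X(u,w)$ exceed $p$, then $p\in P_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Evaluate the terms~\eqref{eq:iter} in $\cM$ at $(u,w)$. Their values depend only
on $u$ and $w$, and not on the side. By~\eqref{eq:l2}, the numbers $k\le N$ with
$u\ne t_{k-1}$ are $1,\dots,m$ for some $m\ge0$. By~\eqref{eq:l1}
and~\eqref{eq:l2}, $d_1>\dots>d_m$ belong to $\Delta_X(u,w)$.

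In case~(a) we get $m<N$. So $u=t_m$, and by~\eqref{eq:l3} the set
$\Delta_X(u,w)$ has no further members. In case~(b), suppose that $p\notin P_X$.
Then $p$ is none of $d_1,\dots,d_m$. The instance of~\eqref{eq:l3} at $p$ in
$Y^\sharp$ gives $m=N$ and $p<d_N$. So $N$ members of $\Delta_X(u,w)$ exceed
$p$, a contradiction.\qed
\end{proof}

Unless $T^+$ is $\CARD(T)$, Step~1 ensures that $z:=\Const^\cM(\ell)$ belongs to
$C$, and Step~3 that $\mu_p(z)=el$ for all $p\in P$. This settles the case of
few positions.

\begin{lemma}\label{lem:short}
If $T^+$ is not $\CARD(T)$ and $\#P<N$, some solution makes $u\mapsto\hat u$
injective on $W$.
\end{lemma}

\begin{proof}
For $u\in W_X$, put $r_p(u):=\mu_p(u)$ if $p\in P_X$, and $r_p(u):=el$
otherwise. This is unambiguous: if $c\in C$ and $p\in P_Y\setminus P_X$, then
$\mu_p(c)=el$ by Lemma~\ref{lem:list}(b) applied to $(c,z)$.

For $p\in P_X$ we have $r_p\in R_X(p)$ by~\eqref{eq:R1}. For $p\notin P_X$ in
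$\CARDC(T)$, the constant row $el$ satisfies all links and pins. In $\CARDF(T)$
there is no position outside $P_X$. Indeed, the values
$\ell,pr(\ell),\dots,pr^{N-1}(\ell)$ run through consecutive positions until
they reach $0$, and they must reach it because $\#P<N$.

Finally, $\Delta_X(u,z)=\{p\in L\mid\hat u(p)\ne el\}$ for $u\in W_X$, and
$\mu_p(u)=\hat u(p)$ on this set. So Lemma~\ref{lem:list}(a) recovers $u$ from
$\hat u$ by a rule that does not depend on $X$.\qed
\end{proof}

\subsection{Amalgam construction}

From now on we assume that $\#P\ge N$ or that $T^+$ is $\CARD(T)$.

\begin{lemma}\label{lem:default}
\begin{enumerate}
\item[(a)] There is a row $r^*$ on $W$ with $r^*\in R_X(p)$ for both sides $X$
and all $p\in L\setminus I_X$. For $\CARD(T)$ and $\CARDC(T)$ it is constantly
$el$.
\item[(b)] For $\CARDC(T)$ and $\CARDF(T)$, each $u\in W$ has a companion
$\kappa(u)$, which depends only on $r^*(u)$, with the following property. If
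$u\in W_X$, then $(u,\kappa(u))$ is an $X$-pair and $\mu_p(\kappa(u))=r^*(u)$
for all $p\in P_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\CARD(T)$ and $\CARDC(T)$ the constant row $el$ satisfies all links and
pins, and for~(b) we take $\kappa(u):=z$.

For $\CARDF(T)$ we have $\#L\ge N$. So the values $pr^j(\ell)$, $j<N$, are the
$N$ greatest positions, and they lie in $P_A\cap P_B$. By~\eqref{eq:N}, one of
them is outside $I$. Let $p^*$ be the greatest such position and put
$r^*:=\mu_{p^*}$. Every position above $p^*$ lies in $I_A\cap I_B$. Hence
$p\in L\setminus I_X$ implies $p\le p^*$, and~(a) follows from~\eqref{eq:R1}
and~\eqref{eq:R2}. For~(b), take $\kappa(u):=\Fill^\cM(\ell,r^*(u))$. Then
$(u,\kappa(u))$ is the value of a pair~\eqref{eq:comp}, and Step~3 gives the
length and the cells of $\kappa(u)$.\qed
\end{proof}

For a set $\pi$ of rows on $C$, put
$\Delta_X(\pi):=\{p\in P_X\mid\mu_p|_C\notin\pi\}$. We call $\pi$
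\emph{transferable} if the following holds for both choices of $X$: whenever
$p\in\Delta_Y(\pi)$ and fewer than $N$ members of $\Delta_X(\pi)$ exceed $p$, we
have $p\in P_X$. We write $R_X(s)|_C$ for the set of restrictions to $C$ of the
rows in $R_X(s)$.

\begin{lemma}\label{lem:transfer}
For $s\in L\setminus I_X$, the set $R_X(s)|_C$ is transferable.
\end{lemma}

\begin{proof}
An intersection $\pi$ of transferable sets is transferable. Indeed, a position
in $\Delta_Y(\pi)$ lies in $\Delta_Y(\pi')$ for one of these sets $\pi'$, and
$\Delta_X(\pi')\subseteq\Delta_X(\pi)$.

Consider the graph on $W_X$ formed by the links of $R_X(s)$. Since
$r^*\in R_X(s)$, a row lies in $R_X(s)$ iff it is constant on each component and
agrees with $r^*$ on the components that contain a pin. Hence $R_X(s)|_C$ is an
intersection of sets defined by single equations $r(c)=r(c')$ or $r(c)=r^*(c)$,
with $c,c'\in C$. The second kind does not arise for $\CARD(T)$. These sets are
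transferable by Lemma~\ref{lem:list}(b), applied to $(c,c')$ and to
$(c,\kappa(c))$, which are pairs of both sides.\qed
\end{proof}

\begin{lemma}\label{lem:glue}
Let $p\in P_Y\setminus P_X$ and $s\in L\setminus I_X$, with $p\le s$. Suppose
that fewer than $N$ positions $h\in P_X$ satisfy $h\in I$ or $p<h<s$. Then some
row in $R(p)$ equals $\mu_p$ on $W_Y$ and lies in $R_X(s)$.
\end{lemma}

\begin{proof}
Let $\pi:=R_X(s)|_C$. If $h\in P_X\setminus I$ and $h\ge s$, then
$\mu_h\in R_X(h)\subseteq R_X(s)$, so $h\notin\Delta_X(\pi)$. Thus fewer than
$N$ members of $\Delta_X(\pi)$ exceed $p$. As $p\notin P_X$,
Lemma~\ref{lem:transfer} gives $p\notin\Delta_Y(\pi)$. That is, $\mu_p|_C$
extends to a row in $R_X(s)$. Join this row with $\mu_p|_{W_Y}$. The result lies
in $R(p)$ by~\eqref{eq:R1} and~\eqref{eq:R2}.\qed
\end{proof}

We can now prove Proposition~\ref{prop:core} for $\CARD(T)$. Take $r_p:=\mu_p$
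for $p\in P_A\cap P_B$ and $r_p:=r^*$ for $p\notin P$. At the other positions
use Lemma~\ref{lem:glue} with $s=p$, which applies because $\#I<N$. This is a
solution, and $r_p=\mu_p$ on $W_X$ for all $p\in P_X$. By
Lemma~\ref{lem:list}(a), distinct members of $W_X$ receive distinct arrays.

\subsection{The amalgam can be made strong}\label{sec:strong}

There remain $\CARDC(T)$ and $\CARDF(T)$ with $\#P\ge N$. We first show that an
equality forced between the two sides passes through an array known to both.

\begin{lemma}\label{lem:middle}
Let $q\in L\setminus I$, $u\in W_A$ and $v\in W_B$, and suppose that $r(u)=r(v)$
for all $r\in R(q)$. Then there are $w$ and a function $g$ from rows on $C$ to
elements such that $(u,w)$ is an $A$-pair, $(v,w)$ is a $B$-pair, and
\[
r(u)=g(r|_C)\ \text{ for all }r\in R(q),\qquad
\mu_p(w)=g(\mu_p|_C)\ \text{ for all }p\in P.
\]
\end{lemma}

\begin{proof}
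Consider the graph on $W$ formed by the links of $R_A(q)$ and $R_B(q)$. Each
edge lies inside $W_A$ or inside $W_B$. So if a path joins $u$ to $v$, it meets
$C$ in some $c$. In this case take $w:=c$ and $g(r):=r(c)$.

Otherwise, let $r\in R(q)$, and let $r'$ be obtained by replacing $r$ with $r^*$
on the component of $v$. Then $r'\in R(q)$, so
$r(u)=r'(u)=r'(v)=r^*(v)=r^*(u)$. Take $w:=\kappa(u)=\kappa(v)$, and let $g$ be
constantly $r^*(u)$.\qed
\end{proof}

\paragraph{Choice of the rows.}
Scan $P\setminus I$ in decreasing order. Call the current position $p$
\emph{useful} if some row in $R(p)$ distinguishes two members of $W$ that no
previously chosen row distinguishes; in that case choose such a row for $p$.
Otherwise call $p$ \emph{idle}. Each choice properly refines a partition of $W$,
so at most $\#W-1$ positions are useful. By~\eqref{eq:N} we have
$\#(P\setminus I)\ge\#W$, so there is a least idle position $q$. Put
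\[
J:=I\cup\{p\in P\mid p<q\}.
\]
All members of $J\setminus I$ are useful, hence $\#J<N$. Define $r_p$ as
follows.
\begin{itemize}
\item If $p\in J\cap P_A\cap P_B$, take $\mu_p$.
\item If $p\in J\cap(P_Y\setminus P_X)$, apply Lemma~\ref{lem:glue} with
$s:=\max(p,q)$. The positions $h$ counted in that lemma all lie in $J$, so its
hypothesis holds. By~\eqref{eq:R2}, the resulting row lies in $R_X(q)$.
\item If $p>q$ is useful, take the row chosen for $p$.
\item At all other positions take $r^*$.
\end{itemize}
This is a solution. By~\eqref{eq:R2} and Lemma~\ref{lem:default}(a), we have
$r_p\in R(q)$ for all $p\notin J$. Call a row on $W_X$ \emph{tame} if it extends
to a row in $R(q)$.

\medskip\noindent
\textbf{Claim.} \emph{For each side $X$:
\begin{enumerate}
\item[(1)] $r_p=\mu_p$ on $W_X$ for $p\in J\cap P_X$;
\item[(2)] $\mu_p|_{W_X}$ is tame for $p\in P_X\setminus J$;
\item[(3)] $r_p|_{W_X}$ is tame for $p\in L\setminus(J\cap P_X)$.
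\end{enumerate}}

\noindent\emph{Proof of the Claim.}
Item~(1) holds by construction. A position in $P\setminus J$ is outside $I$ and
is at least $q$. So~\eqref{eq:R1} and~\eqref{eq:R2} give, for both sides,
\begin{equation}\label{eq:above}
\mu_p\in R_X(q)\qquad\text{for }p\in P_X\setminus J.
\end{equation}
Let $\pi:=R_Y(q)|_C$. A row in $R_X(q)$ is tame as soon as its restriction to
$C$ lies in $\pi$. By~\eqref{eq:above} for $Y$, we have
$\Delta_Y(\pi)\subseteq J$, so this set has fewer than $N$ members. Since $\pi$
is transferable, $\Delta_X(\pi)\subseteq P_Y$, and thus
$\Delta_X(\pi)\subseteq\Delta_Y(\pi)$. Now $\Delta_X(\pi)$ also has fewer than
$N$ members, and transfer in the other direction gives
$\Delta_Y(\pi)\subseteq P_X$. Both sets are therefore contained in $J\cap P_X$,
which means that
\begin{equation}\label{eq:common}
\mu_p|_C\in\pi\qquad\text{for }p\in P\setminus(J\cap P_X).
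\end{equation}
Item~(2) follows from~\eqref{eq:above} and~\eqref{eq:common}. Item~(3) is
already known for $p\notin J$. For $p\in J\setminus P_X$ we have $r_p\in R_X(q)$
and $r_p|_C=\mu_p|_C$, so~\eqref{eq:common} applies.\hfill$\dashv$

\paragraph{Injectivity.}
Let $u,v\in W$ satisfy $\hat u=\hat v$. The rows chosen above $q$ belong to the
solution, so they do not distinguish $u$ from $v$. Since $q$ is idle, no row in
$R(q)$ distinguishes them.

Suppose first that $u,v\in W_X$ for one side $X$. By~(2), $\Delta_X(u,v)$ is
contained in $J\cap P_X$. By~(1) and $\hat u=\hat v$, it is then empty. So $u=v$
by Lemma~\ref{lem:list}(a).

Otherwise, say, $u\in W_A$ and $v\in W_B$. Take $w$ and $g$ from
Lemma~\ref{lem:middle}, and put
\[
Z:=\{p\in L\mid\hat u(p)\ne g(r_p|_C)\}.
\]
Every tame row $r$ on $W_A$ satisfies $r(u)=g(r|_C)$. So
$Z\subseteq J\cap P_A$ by~(3), and $\Delta_A(u,w)\subseteq J\cap P_A$ by~(2).
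For $p\in J\cap P_A$, item~(1) gives $\hat u(p)=\mu_p(u)$ and
$g(r_p|_C)=\mu_p(w)$. Hence $\Delta_A(u,w)=Z$, and this set has fewer than $N$
members. By Lemma~\ref{lem:list}(a), $u$ is obtained from $w$ by writing
$\hat u(p)$ at the positions $p\in Z$ in decreasing order. The same argument on
side $B$ shows that $v$ is obtained from $w$ by writing $\hat v(p)=\hat u(p)$ at
the same positions in the same order. Since $wr^\cM$ is a function, $u=v$. This
completes the proof of Proposition~\ref{prop:core}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

(i) We have $N=O(n)$, $\#\Pi_X=O(n^2)$ and $\#H_X=O(n^3)$. The size is dominated
by the $O(n^5)$ instances of~\eqref{eq:l3}, each of size $O(n)$. Steps~1--3 only
enumerate terms and instances, so they take polynomial time.

(iii) By Lemmas~\ref{lem:table} and~\ref{lem:iter}, every $T^+$-model of $X$
satisfies $X^\sharp$ once the fresh constants receive the values of the terms
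they name. These constants occur on one side only, so they are absent from an
interpolant of $(A^\sharp,B^\sharp)$. The array operations are not free for
$T^+$. This proves~(iii), and also the forward direction of~(ii).

(ii) Let $\cM$ satisfy $A^\sharp\wedge B^\sharp$. Let $\iota$ be the map of
Proposition~\ref{prop:core}, extended by the identity on all sorts other than
$\ARRAY$. We expand $\hat\cM$ as follows. The free sorts of the input are as in
$\cM$, and a free constant $x$ denotes $\iota(x^\cM)$. A free predicate holds of
the $\iota$-images of the tuples of which it holds in $\cM$. For each equation
$y=f(\underline x)$ of $A_2$ or $B_2$ with $f$ free, let $f$ send
$\iota(\underline x^\cM)$ to $\iota(y^\cM)$; elsewhere $f$ is arbitrary.

The map $\iota$ is injective on every sort that occurs as an argument of a free
symbol. So the functions are well defined and predicate atoms keep their truth
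values. Equalities between constants of one side keep theirs too, because
$\iota$ is injective on $V_A$ and on $V_B$. Thus $A_2\wedge B_2$ holds, and
$A_1\wedge B_1$ holds by Proposition~\ref{prop:core}.\qed

\section{General Interpolation for Pointwise Operations}\label{sec:map}

An \emph{element formula} is a formula in the signature of $T$ all of whose
variables, free or bound, have sort $\ELEM$. In this section we assume:
\begin{description}
\item[(E)] $T$ is discrete, it has a constant $el'$ provably different from
$\bot$ and $el$, and every element formula is $T$-equivalent to a
quantifier-free one.
\end{description}
For instance, the indexes can be integers or bit-vectors, and the elements can
be governed by linear integer arithmetic, linear real arithmetic or bit-vector
arithmetic, with one value reserved for $\bot$.

For an element formula $\phi(x_1,\dots,x_k,y)$ with $k\ge1$, let
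$g_\phi(\underline x)$ be the $y\ne\bot$ satisfying $\phi$ if there is exactly
one, and $el$ otherwise. By~(E), $y=g_\phi(\underline x)$ can be written as a
quantifier-free formula. The theory $\CARDM(T)$ extends $\CARDC(T)$ by
operations $\map_\phi$. Their axioms are given, in the sense of
Lemma~\ref{lem:table}, by one more line of the table: the definition
$a=\map_\phi(b_1,\dots,b_k)$ has side condition $|a|=|b_1|$ and cell condition
\[
\text{if }|b_1|=\dots=|b_k|\text{ then }a[h]=g_\phi(b_1[h],\dots,b_k[h])
\text{ else }a[h]=el.
\]

This language expresses unbounded properties of array contents. For an element
formula $\chi(\underline x)$, let $\tau_\chi(\underline x,y)$ be `if $\chi$ then
$y=el$ else $y=el'$\,'. For arrays of equal length and $j\ge0$, the atom
$\diff(\map_{\tau_\chi}(\underline b),\Const(|b_1|))\le j$ says that
$\chi(b_1[h],\dots,b_k[h])$ holds whenever $j<h\le|b_1|$.

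\begin{theorem}\label{thm:map}
If $T$ satisfies {\rm(E)} and has general interpolation, then $\CARDM(T)$ has
general interpolation. If the quantifier elimination in {\rm(E)} is effective,
interpolants can be computed with one call to a general interpolation procedure
for $T$.
\end{theorem}

\begin{proof}
Run Step~1. A \emph{row formula} is a conjunction $\rho(x_1,\dots,x_m)$, with
$m\le N$, of all the literals $x_j\ne\bot$ and of a set of conditions of the
forms $x=x'$, $x=el$ and $x=g_\phi(\underline x')$, where $\map_\phi$ occurs in
the input. There are finitely many row formulae. For each of them and all
$1\le j,k\le m$, put into a set $\Psi$ the two formulae
\begin{equation}\label{eq:psi}
\tau_{\exists x_{k+1}\cdots x_m\rho}\qquad\text{and}\qquad
\exists x_{k+1}\cdots x_m\,(\rho\wedge y=x_j)
\end{equation}
in the variables $x_1,\dots,x_k,y$. In Step~2, replace the pairs~\eqref{eq:comp}
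by all pairs $(a,\map_\psi(\underline b))$, where $\psi\in\Psi$ and
$a,\underline b$ are array constants of $X$. Keep the terms $pr^j(|a|)$, $j<N$,
in $H_X$. Steps~3 and~4 are unchanged. We show that parts~(ii) and~(iii) of
Theorem~\ref{thm:main} still hold.

We use the standard arrays and solutions of $\CARDF(T)$. These arrays are closed
under the operations $\map_\phi$, so Lemma~\ref{lem:std} holds. The new cell
conditions do not depend on the position, so~\eqref{eq:R2} holds.
Lemmas~\ref{lem:list}, \ref{lem:short} and~\ref{lem:default}(a) are proved as
for $\CARDF(T)$. The rest of Section~\ref{sec:rows} uses links, pins and
companions only in the proofs of Lemmas~\ref{lem:transfer} and~\ref{lem:middle},
so it suffices to prove these two lemmas again.

Enumerate $C$ as $\underline c=c_1,\dots,c_k$; here $k\ge1$ because $z\in C$.
List $W_X$ and $W$ starting with $\underline c$. Then the sets $R_X(s)$ for
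$s\notin I_X$, and $R(q)$ for $q\notin I$, are defined by row formulae. For a
$\psi\in\Psi$ with $k$ arguments put $w_\psi:=\map_\psi^\cM(\underline c)$. Each
$c_j$ is named on both sides. So $(u,w_\psi)$ is an $X$-pair for each side $X$
and each $u\in W_X$, and Step~3 gives $\mu_p(w_\psi)=g_\psi(\mu_p|_C)$ for all
$p\in P$.

For Lemma~\ref{lem:transfer}, let $\rho$ define $R_X(s)$, let $\pi:=R_X(s)|_C$,
and let $\psi$ be the first formula in~\eqref{eq:psi}. Then
$\Delta_A(\pi)=\Delta_A(z,w_\psi)$ and $\Delta_B(\pi)=\Delta_B(z,w_\psi)$. So
$\pi$ is transferable by Lemma~\ref{lem:list}(b).

For Lemma~\ref{lem:middle} we argue as in Beth definability. Suppose that
$r,r'\in R(q)$ agree on $C$. The row equal to $r$ on $W_A$ and to $r'$ on $W_B$
lies in $R(q)$, so $r(u)=r'(v)=r'(u)$. Thus $r|_C$ determines $r(u)$ for
$r\in R(q)$. Let $\rho$ define $R(q)$, let $x_j$ be the variable of $u$, and let
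$\psi$ be the second formula in~\eqref{eq:psi}. Then $g:=g_\psi$ and $w:=w_\psi$
are as required.\qed
\end{proof}

Over a base theory satisfying~(E), we can therefore add either $\Fill$ or the
operations $\map_\phi$ to $\CARDC(T)$. In general we cannot add both.

\begin{proposition}\label{prop:fail}
There is a base theory $T$ that satisfies {\rm(E)} and has general
interpolation, but for which $\CARDF(T)\cup\CARDM(T)$ lacks plain interpolation.
\end{proposition}

The proof is in Appendix~\ref{app:fail}. It adapts the counterexample that
Hoenicke and Schindler~\cite{HSapf} gave for the array property fragment.

\section{Further Related Work and Conclusions}\label{sec:concl}

We have reduced general interpolation for contiguous arrays with constant or
filled arrays to general interpolation in the base theory. The reduction takes
polynomial time, and the hypothesis on the base theory is necessary. The bound
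concerns the instance produced by the reduction; the size of the interpolant
depends on the base procedure.

The combination method of~\cite{BGR14} can add free symbols to a strongly
amalgamable theory. It assumes stable infiniteness, and it proceeds by case
splits and repeated calls to procedures for the components. Hoenicke and
Schindler extract array interpolants from proofs~\cite{HS18}, also with constant
arrays~\cite{HS19}, in theories without length or maxdiff. Preiner, Niemetz and
Barrett~\cite{PNB} point out that the latter procedure is restricted to infinite
index domains. They remove this restriction for satisfiability.

Pointwise operations come from the combinatory array logic of de Moura and
Bj{\o}rner~\cite{dMB}. Raya and Ringeissen~\cite{RR} prove general interpolation
for a version of that logic with iterated $\diff$ operators. Their indexes are
unordered and their element symbols are uninterpreted. They leave interpreted
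element theories and the removal of stable infiniteness to future work.
Theorem~\ref{thm:map} achieves both for contiguous arrays with maxdiff, and
Proposition~\ref{prop:fail} exhibits an obstacle caused by interpreted elements.
Since the languages differ, our theorem does not formally contain theirs.

We do not know whether the reduction for $\CARDM(T)$ can be made polynomial. The
question of~\cite{GGKN} about cardinality constraints is not addressed here.

\appendix

\section{Proofs from Section~\ref{sec:algo}}\label{app:conv}

\noindent\textbf{Corollary~\ref{cor:iff}, converse direction.}
\emph{Let $T^+$ be $\CARDC(T)$ or $\CARDF(T)$. If $T^+$ has general
interpolation, so does $T$.}

\begin{proof}
Let $(A,B)$ be a $T$-unsatisfiable ground pair, with its free sorts and symbols
renamed apart from those of $T^+$. Let $\theta$ be a $T^+$-interpolant. No free
symbol of $\theta$ involves the sort $\ARRAY$. So each array term in $\theta$ is
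a sequence of writes over a $\Const$ or $\Fill$ term.

Let $s,t$ be such terms whose index and element arguments contain no array
operations. The axioms express $|s|$ and $s[i]$ by case distinctions without
arrays. Call \emph{candidates} the terms $|s|$ and $|t|$, the write indexes of
$s$ and $t$, and, for $\CARDF(T)$, the images of these write indexes under $pr$.

We claim that if $s\ne t$, then $d:=\diff(s,t)$ equals a candidate. This is
clear if the lengths differ or if $d$ is a write index. Otherwise $s$ and $t$
have a common length $\ell$ and different initial values, so we are in
$\CARDF(T)$. Every point of $(d,\ell]$ is then a write index. Hence $d$ is
$\ell$ or the predecessor of the least of these points.

It follows that $s=t$ holds iff $s$ and $t$ agree at all candidates, and that
$\diff(s,t)$ is the greatest candidate where they differ, or $0$ if there is
none. Working from the inside out, we obtain a ground formula $\theta'$ that is
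$T^+$-equivalent to $\theta$, contains no arrays and has no new free symbols.
Every model of $T$ expands to a model of $T^+$ by Lemma~\ref{lem:std}. So
$\theta'$ is a $T$-interpolant of $(A,B)$.\qed
\end{proof}

\section{Proofs from Section~\ref{sec:map}}\label{app:fail}

\noindent\textbf{Proposition~\ref{prop:fail}.}
\emph{There is a base theory $T$ that satisfies {\rm(E)} and has general
interpolation, but for which $\CARDF(T)\cup\CARDM(T)$ lacks plain
interpolation.}

\begin{proof}
Let the indexes be governed by integer difference logic, with $0$, $\le$,
successor and predecessor. Let the elements form, on a separate sort, a dense
total order without endpoints in which $\bot<el<el'$. Condition~(E) holds. Every
total order embeds in a dense one without endpoints, so a ground formula with
free symbols is satisfiable over the former iff it is over the latter. Hence $T$
has general interpolation, by the remarks in Section~\ref{sec:prelim}. Consider
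\begin{align*}
A:\quad&|a|=|b|\wedge0\le k\le|a|\wedge\forall h\in[0,|a|]\ \ a[h]<b[k],\\
B:\quad&|a|=|b|\wedge0\le l\le|a|\wedge\forall h\in[0,|a|]\ \ b[h]<a[l].
\end{align*}
The last conjunct of $A$ stands for the atom
$\map_{\tau_{x_1<x_2}}(a,\Fill(|a|,b[k]))=\Const(|a|)$, and similarly for $B$.
The pair is unsatisfiable. Suppose that $\theta(a,b)$ is an interpolant whose
terms have depth at most $m$.

We use all finite arrays with indexes in $\mathbb Z$ and elements in
$\mathbb Q$, where $\bot,el,el'$ are $-2,-1,0$. Put $t:=2m+3$, $\ell:=2t$ and
$v(h):=\min(h,\ell-h)$. We define two assignments. In both, $a$ and $b$ have
length $\ell$ and
\[
\{a[h],b[h]\}=\{2v(h)+1,\ 2v(h)+2\}\qquad(0\le h\le\ell).
\]
The \emph{sign} of $h$ records which of the two values is larger. For $h\ne t$,
let $b[h]$ be the larger iff $h$ is even. At $t$, let $b[t]$ be the larger in
the first assignment and $a[t]$ in the second. The first assignment satisfies
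$A$ with $k=t$, and the second satisfies $B$ with $l=t$.

For $j\le m$, let $Z_j:=\{h\mid2j<h<\ell-2j\}$, and call an element
\emph{$j$-small} if it is at most $4j+2$. On $Z_j$, no cell of $a$ or $b$ is
$j$-small. We show by induction that terms over $a,b$ of depth at most $j$ have
the following properties.
\begin{itemize}
\item An index term has the same value under both assignments, and this value is
outside $Z_j$.
\item An element term has the same value under both, and this value is
$j$-small.
\item An array term has the same length under both, and this length is outside
$Z_j$. Its cells outside $Z_j$ are the same under both and are $j$-small. Its
cell at $h\in Z_j$ is $a[h]$, $b[h]$ or a fixed $j$-small value, according to a
rule that depends only on the sign of $h$ and is the same for both assignments.
\end{itemize}
These properties hold for constants with $j=0$. They persist from $j$ to
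$j+1\le m$, because on $Z_j\setminus Z_{j+1}$ the two assignments agree and have
$(j+1)$-small values.

The inductive step is immediate for successor, predecessor, length, $rd$ and
$wr$. For $\Const$ and $\Fill$, note that $Z_j$ lies entirely inside or entirely
outside the bounds of an array whose length is not in $Z_j$. For $\map_\phi$,
quantifier elimination and density show that $g_\phi$ returns one of its
arguments or a constant, selected according to the order type of the arguments
and the constants. On $Z_j$ this order type depends only on the sign.

For $\diff$, whether two array terms of depth at most $j$ differ at $h\in Z_j$
depends only on the sign of $h$. The two greatest points of $Z_j$ are different
from $t$, have opposite signs, and lie outside $Z_{j+1}$. So if the two arrays
differ in $Z_j$ under one assignment, their greatest difference in $Z_j$ is the
same one of these two points under both. This gives the inductive step for
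$\diff$. It also shows, for $j=m$, that each array equality in $\theta$ has the
same truth value under both assignments.

Thus $\theta$ has the same truth value under an assignment that satisfies $A$
and under one that satisfies $B$, a contradiction.\qed
\end{proof}

\end{document}
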